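\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{priorResults}{Theorem}
\renewcommand{\thepriorResults}{\Alph{priorResults}}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}

\title[Separated Bumps via Summation by Parts]
{Separated Bumps for Calder\'on--Zygmund Operators via Summation by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sigma$ and $w$ be weights on $\mathbb R^d$, and let $1<p<\infty$.
Lacey proved that every Calder\'on--Zygmund operator $T$ satisfies
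$\lVert T(\sigma f)\rVert_{L^p(w)}\lesssim\lVert f\rVert_{L^p(\sigma)}$
under two separated Orlicz bump conditions, each carrying a penalty factor
subject to an integrability condition. We give a short direct proof: the
sparse form is summed by parts, and H\"older's inequality is applied. No
testing theorem and no stopping cubes are needed. A separate argument, in the
last section, removes the penalty for all $p$ and all Young functions in the
P\'erez classes. For $p=2$ that result is due to Zhou.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns sufficient conditions for two weight bounds on singular
integrals. A \emph{weight} is a non-negative locally integrable function on
$\mathbb R^d$, identified with the measure that it defines. Given weights
$\sigma,w$ and $1<p<\infty$, one asks when
\begin{equation}\label{e:T}
\lVert T_\sigma f\rVert_{L^p(w)}\lesssim\lVert f\rVert_{L^p(\sigma)},
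\qquad T_\sigma f:=T(\sigma f),
\end{equation}
for every Calder\'on--Zygmund operator $T$. Let $\av{h}_Q$ be the average of
$h$ on a cube $Q$. If $\sigma=w^{1-p'}$, the answer is Muckenhoupt's condition
$\sup_Q\av{\sigma}_Q^{1/p'}\av{w}_Q^{1/p}<\infty$. For unrelated weights that
condition is too weak, and one `bumps' the averages to Orlicz averages
\[
\av{h}_{A,Q}:=\inf\bigl\{\lambda>0:\av{A(\lvert h\rvert/\lambda)}_Q\le1\bigr\}.
\]
Here $A$ is a Young function, and its dual is denoted by $\overline A$. The
appropriate class was found by P\'erez \cite{P}: $A\in B_p$ if
\[
\int_1^\infty\frac{A(t)}{t^p}\,\frac{dt}t<\infty .
\]
He showed that for such $A$ the maximal function satisfies \eqref{e:T} as soon as
\[
[\sigma,w]_{\overline A,p'}:=\sup_Q\,\av{\sigma^{1/p'}}_{\overline A,Q}\av{w}_Q^{1/p}<\infty .
\]

For singular integrals, it suffices to bump both weights inside one supremum,
by Lerner \cite{Le1} and, for $p=2$, Nazarov, Reznikov, Treil and Volberg
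\cite{NRTV}. The \emph{separated bump conjecture} of Cruz-Uribe, Reznikov and
Volberg \cite{CRV} asserts that it is enough to have
$[\sigma,w]_{\overline A,p'}$ and $[w,\sigma]_{\overline B,p}$ finite, with
$A\in B_p$ and $B\in B_{p'}$. Extending a result of Nazarov, Reznikov and
Volberg \cite{NRV} for $p=2$, Lacey proved this up to a penalty factor.

\begin{theorem}[Lacey \cite{La}]\label{t:main}
Let $\sigma,w$ be weights, $1<p<\infty$, $A\in B_p$ and $B\in B_{p'}$. Let
$\varepsilon_p,\varepsilon_{p'}$ be positive increasing functions on
$(1,\infty)$ with
\[
\int_1^\infty\varepsilon_p(t)^{-p'}\frac{dt}t
=\int_1^\infty\varepsilon_{p'}(t)^{-p}\frac{dt}t=1 .
\]
Put
\[
\lceil\sigma,w\rceil_{\overline A,\varepsilon_p,p'}:=\sup_Q\,
\varepsilon_p\Bigl(1+\frac{\av{\sigma^{1/p'}}_{\overline A,Q}}{\av{\sigma}_Q^{1/p'}}\Bigr)
\av{\sigma^{1/p'}}_{\overline A,Q}\av{w}_Q^{1/p},
\]
the supremum being over cubes with $\sigma(Q)>0$. Then every
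Calder\'on--Zygmund operator $T$ satisfies
\[
\lVert T_\sigma:L^p(\sigma)\to L^p(w)\rVert\lesssim C_T
\bigl\{\lceil\sigma,w\rceil_{\overline A,\varepsilon_p,p'}
+\lceil w,\sigma\rceil_{\overline B,\varepsilon_{p'},p}\bigr\},
\]
with $C_T$ as in \eqref{e:CT}.
\end{theorem}

Our purpose is to give a simpler proof. Like its predecessors, it starts from
sparse domination. Lacey then applies Sawyer's testing theorem, builds two
families of stopping cubes, and treats three cases. The shortest proof known
to us is that of Li \cite[\S5]{Li}, in the form given by Lerner
\cite[Prop.~3.1 and \S5.1]{Le2}. It also applies the testing theorem. It then
bounds the testing integrals by an inequality of Hyt\"onen \cite{H}, which is
derived from the norm equivalence of Cascante, Ortega and Verbitsky \cite{COV}
and a packing estimate.

Of these tools we keep only sparse domination and the packing estimate. The
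testing theorem, the norm equivalence and Hyt\"onen's inequality are replaced by
the product rule
\[
\Delta(FG)\le F\,\Delta G+G\,\Delta F ,
\]
applied to the running maxima $F,G$ of the weighted averages of the two
functions in the sparse form. Each term on the right is controlled by one of
the two bumps, through H\"older's inequality. Apart from sparse domination,
the only result quoted in the proof is the dyadic maximal theorem.

The other ingredients are familiar. Sorting cubes by their Muckenhoupt product
goes back to Lacey, Petermichl and Reguera \cite{LPR}. The packing estimate is
the Kolmogorov-type inequality used in \cite{H,Li}. The Orlicz averages are
handled as in \cite{P,Le1,La}. The product rule does the work of the parallel
stopping cubes of \cite{LSSU}, with which Hyt\"onen \cite{H} proves the testing
theorem. Sparse forms have been estimated without testing in the one weight
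case \cite{Mo}, and for joint bumps \cite{Le1,Li}.

\bigskip

Later work on separated bumps includes the entropy conditions of Treil and
Volberg \cite{TV} and of Lacey and Spencer \cite{LS}. Very recently, Zhou
\cite{Z} proved the separated bump conjecture for $p=2$, using testing
conditions, a Bellman function embedding and a good-$\lambda$ estimate. The
closing section of \cite{Z} describes a direct Orlicz argument and discusses
other exponents. As a complement to the main proof, we include a short,
complete proof of the conjecture for all $p$, with no regularity imposed on
$A$ and $B$. In view of \cite{Z}, we claim no priority for that statement.

Sections \ref{s:notation} and \ref{s:general} contain standard material.
Theorem~\ref{t:main} is proved in \S\ref{s:proof}. The complement is in
\S\ref{s:free}, and is not used elsewhere.

\section{Notation, Background}\label{s:notation}

A \emph{Calder\'on--Zygmund operator} is a bounded operator $T$ on
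$L^2(\mathbb R^d)$ with $Th(x)=\int K(x,y)h(y)\,dy$ for $x$ off the support of
$h$. The kernel satisfies $\lvert K(x,y)\rvert\le C_K\lvert x-y\rvert^{-d}$ and,
for some $0<\eta\le1$,
\[
\lvert K(x,y)-K(x',y)\rvert\le C_K\frac{\lvert x-x'\rvert^\eta}{\lvert x-y\rvert^{d+\eta}},
\qquad 2\lvert x-x'\rvert<\lvert x-y\rvert,
\]
and the same is required of $K(y,x)$. Set
\begin{equation}\label{e:CT}
C_T:=C_K+\lVert T:L^2\to L^2\rVert .
\end{equation}
Constants implied by $\lesssim$ depend only on $d,\eta,p,A$ and $B$. The symbol
$\subset$ allows equality.

A \emph{Young function} is a convex increasing function $A$ on $[0,\infty)$
with $A(0)=0$, $A(1)=1$ and $A(t)/t\to\infty$ as $t\to\infty$. Its dual is
$\overline A(t):=\sup_{s\ge0}(st-A(s))$. Young's inequality
$st\le A(s)+\overline A(t)$ gives
\begin{equation}\label{e:holder}
\av{\sigma}_Q\le2\av{\sigma^{1/p}}_{A,Q}\av{\sigma^{1/p'}}_{\overline A,Q}.
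\end{equation}

Write $\av{f}^\sigma_Q:=\sigma(Q)^{-1}\int_Qf\,d\sigma$. The dyadic maximal
theorem states that for every weight $\sigma$, and cubes $Q$ from one dyadic grid,
\begin{equation}\label{e:doob}
\Bigl\lVert\sup_Q\av{\lvert f\rvert}^\sigma_Q\one_Q\Bigr\rVert_{L^p(\sigma)}
\le p'\lVert f\rVert_{L^p(\sigma)} .
\end{equation}

\section{General Considerations}\label{s:general}

A collection $\cQ$ of cubes from a dyadic grid is \emph{sparse} if, for each
$P\in\cQ$, the cubes of $\cQ$ strictly inside $P$ cover at most half of $P$.
Subcollections inherit this property. If $\cQ$ is finite, its generation $0$
consists of its maximal cubes, and generation $n+1$ consists of the maximal
cubes strictly inside a cube of generation $n$. The cubes of one generation are
disjoint, and
\begin{equation}\label{e:gen}
\text{those $n$ generations below $P\in\cQ$ have total measure at most $2^{-n}\lvert P\rvert$.}
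\end{equation}

The following is the pointwise form of Lerner's domination theorem \cite{Le1}.

\begin{priorResults}[\cite{CR,LN,La2}]\label{t:sparse}
Let $T$ be a Calder\'on--Zygmund operator, and let $h\in L^1$ have compact
support. There are sparse collections $\cQ^1,\dots,\cQ^N$, with $N$ depending
only on $d$, such that almost everywhere
\[
\lvert Th\rvert\lesssim C_T\sum_{i=1}^N\sum_{Q\in\cQ^i}\av{\lvert h\rvert}_Q\one_Q .
\]
\end{priorResults}

By density, duality and monotone convergence, it therefore suffices to bound
\[
\Lambda:=\sum_{Q\in\cQ}\av{f\sigma}_Q\av{gw}_Q\lvert Q\rvert
\]
for finite sparse $\cQ$ and non-negative $f\in L^p(\sigma)$, $g\in L^{p'}(w)$.
Cubes with $\sigma(Q)w(Q)=0$ contribute nothing, and are discarded.

We use P\'erez's maximal theorem in the form below, and recall its proof.

\begin{priorResults}[P\'erez \cite{P}]\label{t:perez}
If $A\in B_p$, $\cQ$ is finite and sparse, and $h\ge0$, then
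\[
\sum_{Q\in\cQ}\av{h}_{A,Q}^p\lvert Q\rvert\lesssim\int h^p\,dx .
\]
\end{priorResults}

\begin{proof}
If $\av{h}_{A,Q}>2\lambda$, then $\av{h\one_{\{h>\lambda\}}}_{A,Q}>\lambda$, and so
$\lvert Q\rvert\le\int_{Q\cap\{h>\lambda\}}A(h/\lambda)\,dx$. Sum over the
maximal such cubes and use \eqref{e:gen} to get
\[
\sum_{Q\,:\,\av{h}_{A,Q}>2\lambda}\lvert Q\rvert\le2\int_{\{h>\lambda\}}A(h/\lambda)\,dx .
\]
Now integrate against $\lambda^{p-1}\,d\lambda$, and substitute $t=h(x)/\lambda$.
\end{proof}

The case of a single cube is $\av{\sigma^{1/p}}_{A,Q}\lesssim\av{\sigma}_Q^{1/p}$.
With \eqref{e:holder}, this shows that the bumped Muckenhoupt product dominates
the plain one:
\begin{equation}\label{e:ab}
a(Q):=\av{\sigma}_Q^{1/p'}\av{w}_Q^{1/p}
\ \lesssim\
b(Q):=\av{\sigma^{1/p'}}_{\overline A,Q}\av{w}_Q^{1/p}.
\end{equation}

\section{Proof of Main Theorem}\label{s:proof}

Multiplying $w$ by a constant, we may assume that the two bump constants in
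Theorem~\ref{t:main} have sum $1$. With
$m(Q):=\av{\sigma}_Q\av{w}_Q\lvert Q\rvert$, we must show that
\begin{equation}\label{e:goal}
\Lambda=\sum_{Q\in\cQ}m(Q)\av{f}^\sigma_Q\av{g}^w_Q
\lesssim\lVert f\rVert_{L^p(\sigma)}\lVert g\rVert_{L^{p'}(w)} .
\end{equation}
Let $a_0:=\max_{Q\in\cQ}a(Q)$, and divide $\cQ$ into the classes
\[
\cQ_j:=\{Q\in\cQ:4^{-j-1}a_0<a(Q)\le4^{-j}a_0\},\qquad j\ge0 .
\]
Note that $a$, $m$ and the classes are unchanged when
$(\sigma,f,p,A,\varepsilon_p)$ and $(w,g,p',B,\varepsilon_{p'})$ are exchanged.
We need two elementary facts about the classes.

\begin{lemma}\label{l:classes}
Let $\beta_j:=\max_{Q\in\cQ_j}b(Q)$, with $\beta_j=0$ if $\cQ_j$ is empty. Then
\begin{gather}
\sum_{Q\in\cQ_j\,:\,Q\subset P}m(Q)\lesssim m(P),\qquad P\in\cQ_j, \label{e:pack}\\
\sum_{j\ge0}\beta_j^{p'}\lesssim1 . \label{e:beta}
\end{gather}
\end{lemma}

\begin{proof}[Proof of \eqref{e:goal}]
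Introduce the maximal functions $f^*:=\max_{Q\in\cQ}\av{f}^\sigma_Q\one_Q$ and
$g^*:=\max_{Q\in\cQ}\av{g}^w_Q\one_Q$, and the running maxima
\[
F_Q:=\max_{P\in\cQ\,:\,P\supset Q}\av{f}^\sigma_P,\qquad
G_Q:=\max_{P\in\cQ\,:\,P\supset Q}\av{g}^w_P .
\]
These increase as $Q$ shrinks, and on $Q$ we have $F_Q\le f^*$ and $G_Q\le g^*$.
For $P\in\cQ_j$, let $\widehat P$ be the smallest cube of $\cQ_j$ that strictly
contains $P$, and put
\[
\Delta F_P:=F_P-F_{\widehat P}\ge0,\qquad\Delta G_P:=G_P-G_{\widehat P}\ge0 .
\]
If there is no such cube, take $F_{\widehat P}=G_{\widehat P}=0$. For $Q\in\cQ_j$,
\[
F_QG_Q=\sum_{P\in\cQ_j\,:\,P\supset Q}\bigl(F_PG_P-F_{\widehat P}G_{\widehat P}\bigr)
\le\sum_{P\in\cQ_j\,:\,P\supset Q}\bigl(F_P\,\Delta G_P+G_P\,\Delta F_P\bigr).
\]
Multiply by $m(Q)$, sum over $Q$, and exchange the order of summation. By
\eqref{e:pack},
\begin{equation}\label{e:parts}
\Lambda\lesssim\sum_{P\in\cQ}m(P)F_P\,\Delta G_P+\sum_{P\in\cQ}m(P)G_P\,\Delta F_P .
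\end{equation}

By symmetry, it is enough to treat the first sum. From \eqref{e:holder} and
$F_P\one_P\le f^*$,
\begin{equation}\label{e:factor}
m(P)F_P\le2\av{f^*\sigma^{1/p}}_{A,P}\lvert P\rvert^{1/p}\cdot b(P)\,w(P)^{1/p'} .
\end{equation}
By H\"older's inequality, the first sum in \eqref{e:parts} is then at most
\[
2\Bigl[\sum_{P\in\cQ}\av{f^*\sigma^{1/p}}_{A,P}^p\lvert P\rvert\Bigr]^{1/p}
\Bigl[\sum_{j\ge0}\beta_j^{p'}\sum_{P\in\cQ_j}(\Delta G_P)^{p'}w(P)\Bigr]^{1/p'} .
\]
The first factor is $\lesssim\lVert f^*\rVert_{L^p(\sigma)}$, by
Theorem~\ref{t:perez}. In the second, the increments within each class telescope:
\[
\sum_{P\in\cQ_j}(\Delta G_P)^{p'}\one_P
\le\Bigl(\sum_{P\in\cQ_j}\Delta G_P\one_P\Bigr)^{p'}\le(g^*)^{p'} .
\]
So the second factor is $\lesssim\lVert g^*\rVert_{L^{p'}(w)}$, by
\eqref{e:beta}. The maximal theorem \eqref{e:doob} now gives \eqref{e:goal}.
\end{proof}

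\begin{proof}[Proof of Lemma~\ref{l:classes}]
For \eqref{e:pack}, we may assume by symmetry that $p\le2$. Write
$m(Q)=a(Q)^p\sigma(Q)^{2-p}\lvert Q\rvert^{p-1}$. By H\"older's inequality and
\eqref{e:gen}, the cubes lying $n$ generations below $P$ in $\cQ_j$ contribute
at most
\[
(4a(P))^p\,\sigma(P)^{2-p}\,(2^{-n}\lvert P\rvert)^{p-1}=4^p\,2^{-n(p-1)}m(P),
\]
which is summable in $n\ge0$.

For \eqref{e:beta}, the bump hypothesis reads
\[
b(Q)\,\varepsilon_p\bigl(1+b(Q)/a(Q)\bigr)\le1 .
\]
Monotonicity and the integral condition give
$\varepsilon_p(t)^{-p'}\log t\le1$. Hence $a(Q)\lesssim b(Q)\lesssim1$, by
\eqref{e:ab}, and so $a_0\lesssim1$. For $Q\in\cQ_j$, either
$b(Q)\le2^ja(Q)\le2^{-j}a_0$, or else $b(Q)\le1/\varepsilon_p(1+2^j)$. Therefore
\[
\sum_{j\ge0}\beta_j^{p'}
\lesssim\sum_{j\ge0}\Bigl(2^{-jp'}+\int_{1+2^{j-1}}^{1+2^j}\varepsilon_p(t)^{-p'}\frac{dt}t\Bigr)
\lesssim1 . \qedhere
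\]
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\begin{remark}\label{r:li}
The function $\overline A$ enters only through \eqref{e:ab} and
\eqref{e:factor}. Both remain true if $\av{\sigma^{1/p'}}_{\overline A,Q}$ is
replaced by the quotient $\av{\sigma}_Q/\av{\sigma^{1/p}}_{A,Q}$. With the same
change for $w$, the proof gives Li's refinement of Theorem~\ref{t:main}
\cite[\S5]{Li}. In that refinement the penalty cannot be dropped, by examples
of Wu \cite{W}.
\end{remark}

\section{Bumps without the Penalty}\label{s:free}

By Remark~\ref{r:li}, removing the penalty requires more from the Orlicz norm
than \eqref{e:holder}. We use the fact that it concentrates $\sigma$ on few of
its level sets.

\begin{theorem}\label{t:free}
For weights $\sigma,w$, $1<p<\infty$, $A\in B_p$ and $B\in B_{p'}$, every
Calder\'on--Zygmund operator satisfies
\[
\lVert T_\sigma:L^p(\sigma)\to L^p(w)\rVert\lesssim C_T
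\bigl\{[\sigma,w]_{\overline A,p'}+[w,\sigma]_{\overline B,p}\bigr\}.
\]
\end{theorem}

Below, cubes are sorted by size of average and by generation, as in \cite{DLR}.
Large jumps are paid for by a convexity defect. That device appears in
\cite{Z}, where it is applied to the entropy ratio; here it is applied to the
densities of level sets. In this section we do use the testing theorem.

\begin{priorResults}[\cite{S,LSU}; see also {\cite[\S6]{H}}]\label{t:test}
Let $\cQ$ be a finite collection of dyadic cubes. Suppose that for every dyadic
cube $R$,
\begin{equation}\label{e:test}
\Bigl\lVert\sum_{Q\in\cQ\,:\,Q\subset R}\av{\sigma}_Q\one_Q\Bigr\rVert_{L^p(w)}
\le\mathcal N\sigma(R)^{1/p},
\end{equation}
and that the same holds with $(\sigma,p)$ and $(w,p')$ exchanged. Then
$\Lambda\lesssim\mathcal N\lVert f\rVert_{L^p(\sigma)}\lVert g\rVert_{L^{p'}(w)}$.
\end{priorResults}

By symmetry and scaling, it suffices to prove \eqref{e:test} with
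$\mathcal N\lesssim1$ when $[\sigma,w]_{\overline A,p'}=1$. Then
$a(Q)\lesssim1$, by \eqref{e:ab}. Fix $R$, and assume that the finite sparse
collection $\cQ$ consists of subcubes of $R$. Define $k(Q)\in\mathbb Z$ by
$2^{k(Q)}\le\av{\sigma}_Q<2^{k(Q)+1}$, and for $\ell\in\mathbb Z$ set
\[
E_\ell:=\{x\in R:2^\ell\le\sigma(x)<2^{\ell+1}\},\qquad
\mu_\ell(Q):=\sigma(E_\ell\cap Q)/\sigma(Q).
\]
Thus $\sum_\ell\mu_\ell(Q)=1$.

\begin{lemma}\label{l:levels}
There is a non-negative sequence $(\psi_i)_{i\in\mathbb Z}$ with sum $\frac14$
and the following property. For each $Q\in\cQ$ there is a set
$L_Q\subset\mathbb Z$ with $\sum_{\ell\in L_Q}\mu_\ell(Q)\ge\frac14$ and
\[
a(Q)^p\lesssim\psi_{\ell-k(Q)}\le\mu_\ell(Q),\qquad\ell\in L_Q .
\]
\end{lemma}

\begin{proof}
For $i\ge-2$ let $t_i:=A^{-1}(2^{i+3})\ge1$. Then
\[
\sum_{i\ge-2}2^it_i^{-p}
=p\int_1^\infty\sum_{i\ge-2\,:\,2^{i+3}\le A(t)}2^i\,\frac{dt}{t^{p+1}}
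\le p\int_1^\infty A(t)\frac{dt}{t^{p+1}}<\infty .
\]
Let $\psi_i:=c\,2^it_i^{-p}$ for $i\ge-2$, and $\psi_i:=0$ otherwise, with $c$
chosen to make the sum $\frac14$. Put $k=k(Q)$, and let $L_Q$ consist of the
$\ell$ that satisfy none of
\[
\ell<k-2,\qquad\mu_\ell(Q)<\psi_{\ell-k},\qquad
\overline A\bigl(2^{\ell/p'}\av{w}_Q^{1/p}\bigr)>2^{\ell-k+3}.
\]
Each condition excludes $\mu(Q)$-mass at most $\frac14$. The first forces
$\sigma\le\av{\sigma}_Q/4$ on $E_\ell$. For the second, use $\sum\psi_i=\frac14$.
The third forces $4\sigma/\av{\sigma}_Q\le\overline A(\sigma^{1/p'}\av{w}_Q^{1/p})$
on $E_\ell$, and the right side has average at most $1$ on $Q$, since $b(Q)\le1$.

For $\ell\in L_Q$ and $i=\ell-k$, Young's inequality gives
$t_i2^{\ell/p'}\av{w}_Q^{1/p}\le2^{i+4}$. Hence
$a(Q)^p\lesssim2^{(\ell-i)(p-1)}\av{w}_Q\lesssim2^it_i^{-p}$.
\end{proof}

For $x,y\ge0$, the convexity defect of $x^{3/2}$ is
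\[
D(x,y):=x^{3/2}-\tfrac32xy^{1/2}+\tfrac12y^{3/2}\ge0 .
\]
Observe that $D(x,y)\ge\frac12x^{3/2}$ when $x\ge9y$.

\begin{lemma}\label{l:energy}
Let $\mathcal T\subset\cQ$, and let $Q^\uparrow$ be the smallest cube of
$\mathcal T$ strictly containing $Q$. Summing over the non-maximal
$Q\in\mathcal T$, we have for each $\ell$
\[
\sum_Q\sigma(Q)\,D\bigl(\mu_\ell(Q),\mu_\ell(Q^\uparrow)\bigr)\le\sigma(E_\ell).
\]
\end{lemma}

\begin{proof}
Let $H(Q):=\sigma(Q)\bigl(\mu_\ell(Q)-\mu_\ell(Q)^{3/2}\bigr)\le\sigma(E_\ell\cap Q)$.
For every $y\ge0$,
\[
\int_QD(\one_{E_\ell},y)\,d\sigma=H(Q)+\sigma(Q)D(\mu_\ell(Q),y).
\]
Take $y=\mu_\ell(P)$, where $P\in\mathcal T$. The integrand is non-negative, and
its integral over $P$ is $H(P)$. So
\[
\sum_{Q\,:\,Q^\uparrow=P}\sigma(Q)D\bigl(\mu_\ell(Q),\mu_\ell(P)\bigr)
\le H(P)-\sum_{Q\,:\,Q^\uparrow=P}H(Q).
\]
Summed over $P$, the right side telescopes to the sum of $H$ over the maximal
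cubes of $\mathcal T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:free}]
Define $r(Q)\ge0$ by
\[
k(Q)+r(Q)=\max\{k(P):P\in\cQ,\ P\supset Q\}.
\]
Let $\cQ_{k,r,n}$ be generation $n$ of the collection
$\{Q\in\cQ:k(Q)=k,\ r(Q)=r\}$, let $\Omega_{k,r,n}$ be the union of its cubes,
and put $W_{r,n}:=\sum_k2^{kp}w(\Omega_{k,r,n})$. A geometric sum is at most
twice its largest term, so
\[
\Bigl\lVert\sum_{Q\in\cQ}\av{\sigma}_Q\one_Q\Bigr\rVert_{L^p(w)}
\le2\sum_{r,n\ge0}\Bigl\lVert\sum_k2^k\one_{\Omega_{k,r,n}}\Bigr\rVert_{L^p(w)}
\le4\sum_{r,n\ge0}W_{r,n}^{1/p}.
\]
The numbers $W_{r,n}$ decrease in $n$, and $W_{r,n}\le2^{-rp}W_{0,0}$ because
$\Omega_{k,r,n}\subset\Omega_{k+r,0,0}$. We claim that
\begin{equation}\label{e:W}
W_{r,2n}\lesssim2^{-n/2}\sigma(R),\qquad r,n\ge0 .
\end{equation}
Then $W_{r,n}\lesssim\min\{2^{-rp},2^{-n/4}\}\sigma(R)$, and \eqref{e:test} follows.

Fix $r$ and $n$. For $Q\in\cQ_{k,r,n}$ we have $2^{kp}w(Q)\le a(Q)^p\sigma(Q)$.
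Likewise, each $Q'\in\cQ_{k,r,2n}$ has $2^{kp}w(Q')\lesssim2^k\lvert Q'\rvert$.
By \eqref{e:gen}, these two bounds give
\[
2^{kp}w(Q\cap\Omega_{k,r,2n})\lesssim\sigma(Q)\min\{a(Q)^p,2^{-n}\}.
\]
Let $P_Q$ be the cube of $\cQ_{k,r,0}$ containing $Q$, and let $\ell\in L_Q$.
If $\mu_\ell(Q)\le9\mu_\ell(P_Q)$, Lemma~\ref{l:levels} gives
$a(Q)^p\mu_\ell(Q)\lesssim\psi_{\ell-k}\mu_\ell(P_Q)$. If not, it gives
\[
\min\{a(Q)^p,2^{-n}\}\mu_\ell(Q)\lesssim2^{-n/2}\mu_\ell(Q)^{3/2}
\lesssim2^{-n/2}D\bigl(\mu_\ell(Q),\mu_\ell(P_Q)\bigr).
\]
Summing over $\ell\in L_Q$, and then over $Q$ and $k$, we find that
\[
W_{r,2n}\lesssim\sum_{\ell,k}\ \sum_{Q\in\cQ_{k,r,n}}\sigma(Q)
\Bigl\{\psi_{\ell-k}\mu_\ell(P_Q)+2^{-n/2}D\bigl(\mu_\ell(Q),\mu_\ell(P_Q)\bigr)\Bigr\}.
\]

By \eqref{e:gen}, the cubes $Q$ with $P_Q=P$ have total $\sigma$-measure at most
$2^{1-n}\sigma(P)$. For fixed $k$ the cubes $P$ are disjoint. So the terms with
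$\psi$ add up to at most
$2^{1-n}\sum_{\ell,k}\psi_{\ell-k}\sigma(E_\ell)\le2^{-n}\sigma(R)$.

The terms with $D$ vanish if $n=0$. For $n\ge1$, take
$\mathcal T=\bigcup_k(\cQ_{k,r,0}\cup\cQ_{k,r,n})$. The quantity $k(Q)+r(Q)$ is
monotone under inclusion, so a cube of $\mathcal T$ between $Q$ and $P_Q$ has
the same value of $k$ as these two, and hence equals one of them. Thus
$Q^\uparrow=P_Q$. By Lemma~\ref{l:energy}, these terms add up to at most
$2^{-n/2}\sum_\ell\sigma(E_\ell)=2^{-n/2}\sigma(R)$. This proves \eqref{e:W}.
\end{proof}

\end{document}
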